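\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\step}[1]{\smallskip\noindent{\bf (#1*)}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{Excluding a Bipartite Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the bipartite Wagner theorem of Chudnovsky, Kalai, Nevo, Novik, and
Seymour from $K_{3,3}$ to an arbitrary bipartite graph $H$: a $3$-connected
bipartite graph $G$ with a sufficiently large matching contains $H$ as a
bipartite minor if and only if $H$ is planar or $G$ is nonplanar. We then
characterize, with no connectivity assumption, the classes of graphs that
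exclude some bipartite minor. It follows that the $3$-connected bipartite
graphs are well-quasi-ordered by bipartite minors, which disproves a conjecture
of Biedl and Vitorino.
\end{abstract}

\maketitle

\section{Introduction}
By Wagner's theorem \cite{W37}, the minor-minimal nonplanar graphs are $K_5$
and $K_{3,3}$. Chudnovsky, Kalai, Nevo, Novik, and Seymour \cite{CKNNS} found a
version of this theorem that stays within the class of bipartite graphs. They
defined \emph{bipartite minors}, and proved that a bipartite graph is nonplanar
exactly when it has $K_{3,3}$ as a bipartite minor. We show that for
$3$-connected graphs with a large matching, $K_{3,3}$ can be replaced by
\emph{any} nonplanar bipartite graph. More precisely, for every bipartite graph
$H$ there is a number $m$ such that a $3$-connected bipartite graph $G$ with a
matching of size $m$ contains $H$ as a bipartite minor, unless $G$ is planar
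and $H$ is not. Neither of the two assumptions on $G$ can be omitted.

Graphs are finite and simple unless we say otherwise. An \emph{$A$--$B$ path}
meets $A$ only in its first vertex and $B$ only in its last; it may consist of
one vertex. If $S$ is a subdivision of $F$, then the vertices of $F$ are the
\emph{branch vertices} of $S$, and the paths replacing the edges of $F$ are its
\emph{branches}. The wheel with $k$ spokes is denoted by $W_k$.

Our second main result applies to all bipartite graphs. Call a bipartite
subdivision of a $3$-connected graph $F$ a \emph{frame}, and define its
\emph{complexity} as the matching number of $F$ plus the number of edges of $F$
that are subdivided. We prove that a class of bipartite graphs excludes some
bipartite minor if and only if the nonplanar frames occurring as subgraphs of
its members have bounded complexity. It excludes some planar bipartite minor if
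and only if the same is true of all frames.

Problem 2.7 in the journal version of \cite{CKNNS} asks whether the bipartite
minor relation is a well-quasi-order. Biedl and Vitorino \cite{BV} constructed
an infinite antichain of $2$-connected graphs, and conjectured that there is no
$k$ for which the $k$-connected bipartite graphs are well-quasi-ordered. Our
results show that they are well-quasi-ordered for every $k\geq3$. It was also
noted in the journal version \cite[p.~223]{CKNNS} (see \cite[Section 3]{BV})
that bipartite minors preserve neither linkless embeddability nor embeddability
in closed surfaces other than the sphere. We show that each of these classes in
fact has \emph{every} bipartite graph among its bipartite minors.

In Section 2 we state the main theorems and derive these consequences. In
Section 3 we build an arbitrary bipartite minor out of one of two
configurations, leaving the lists of witness cycles to the Appendix. In
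Section 4 we find these configurations in frames of large complexity. Section 5
shows that such frames are also necessary.

\section{Wagner's theorem for an arbitrary forbidden graph}
We begin by recalling the terminology of \cite{CKNNS}. To \emph{contract} $u$
with $v$ is to identify these vertices and keep one edge from each parallel pair
that arises. A cycle is \emph{peripheral} if it is induced and deleting its
vertices does not increase the number of components.

\begin{defi}[\cite{CKNNS}]
The contraction of $u$ with $v$ in a bipartite graph is \emph{admissible} if
some peripheral cycle, called a \emph{witness cycle}, contains a path
$(u,w,v)$. We write $H<_bG$, and call $H$ a \emph{bipartite minor} of $G$, if
$H$ can be obtained from $G$ by a possibly empty sequence of admissible
contractions and deletions of vertices and edges.
\end{defi}

We use the following facts throughout.
\begin{itemize}
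\item[(F1)] Every edge of a $3$-connected graph lies on a peripheral cycle, and
every face of a $3$-connected plane graph is bounded by one \cite{T63}.
\item[(F2)] Splitting a vertex of a $3$-connected graph into two adjacent
vertices, each of degree at least three, gives a $3$-connected graph \cite{T61}.
\item[(F3)] A peripheral cycle of a connected graph $F$ remains peripheral in
every subdivision of $F$. (An edge not on the cycle has an end off the cycle.)
\item[(F4)] If a peripheral cycle of a connected planar graph contains a path
$(u,w,v)$, then contracting $u$ with $v$ preserves planarity, since the cycle
bounds a face \cite{CKNNS}.
\end{itemize}

Here is our extension of the bipartite Wagner theorem.

\begin{theo}\label{thm:main}
For every bipartite graph $H$ there is an integer $m$ with the following
property. If $G$ is a $3$-connected bipartite graph with a matching of size
$m$, then $H<_bG$ if and only if $H$ is planar or $G$ is nonplanar.
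\end{theo}

\begin{rem}
Deletions and contractions do not increase the minimum size of a vertex cover.
Hence no bipartite minor of $K_{t,n}$ has a matching of size $t+1$, and the
matching cannot be replaced by a large number of vertices. They do not increase
the cycle rank either (Lemma \ref{lem:beta} with $X=\emptyset$), so long
bipartite subdivisions of $K_{3,3}$ show that $2$-connectivity is not enough.
\end{rem}

A $3$-connected bipartite graph is a frame whose complexity is its matching
number. Thus Theorem \ref{thm:main} follows from (F4) and the next theorem,
which is proved in Sections 3 and 4.

\begin{theo}\label{thm:frames}
For every bipartite graph $H$ there is an integer $m$ such that $H<_bS$ for
every nonplanar frame $S$ of complexity at least $m$. If $H$ is planar, then
$m$ can be chosen so that this holds for planar frames as well.
\end{theo}

The following converse is proved in Section 5.

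\begin{theo}\label{thm:converse}
Let $H$ be a $3$-connected cubic bipartite graph, and let $G$ be a bipartite
graph with $H<_bG$. Then $G$ has a subgraph that is a frame of complexity at
least $|V(H)|/14$. If $H$ is nonplanar, this frame can be chosen nonplanar.
\end{theo}

There are arbitrarily large such graphs $H$, both planar (prisms over even
cycles) and nonplanar (bipartite M\"obius ladders). The last two theorems
therefore give the characterization announced in the introduction.

\begin{cor}
Let $\mathcal G$ be a class of bipartite graphs.
\begin{enumerate}
\item Every bipartite graph is a bipartite minor of a member of $\mathcal G$ if
and only if the members of $\mathcal G$ contain nonplanar frames of unbounded
complexity.
\item Every planar bipartite graph is a bipartite minor of a member of
$\mathcal G$ if and only if the members of $\mathcal G$ contain frames of
unbounded complexity.
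\end{enumerate}
\end{cor}

Together with the antichain of \cite{BV}, the next corollary shows that the
$k$-connected bipartite graphs are well-quasi-ordered exactly when $k\geq3$.

\begin{cor}
Frames, and in particular $3$-connected bipartite graphs, are
well-quasi-ordered by the bipartite minor relation.
\end{cor}
\begin{proof}
Let $S_1,S_2,\ldots$ be frames, where $S_i$ is a subdivision of the
$3$-connected graph $F_i$. If their complexities are unbounded, pass to a
subsequence whose complexities tend to infinity and whose terms are all planar
or all nonplanar. By Theorem \ref{thm:frames}, its first term is a bipartite
minor of a later one.

Suppose that all complexities are at most $m$. Then $F_i$ has a vertex cover
$X_i$ of size at most $2m$ containing both ends of every subdivided edge.
Passing to a subsequence, we may assume that all $F_i[X_i]$ are the same graph
on a set $X$, and that the parity of the length of the branch replacing each of
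its edges does not depend on $i$. Now $S_i$ is determined by the lengths of
these branches and by the numbers, one for each $Y\subseteq X$, of vertices of
$F_i-X$ with neighborhood $Y$. By Dickson's lemma there are $i<j$ such that each
of these numbers for $S_i$ is at most its counterpart for $S_j$. Shorten the
branches of $S_j$ using (F1) and Lemma \ref{lem:shorten} below, and delete the
surplus vertices. This gives $S_i<_bS_j$.
\end{proof}

Subdividing every edge of a $3$-connected graph $F$ once produces a frame of
complexity at least $|E(F)|$. Hence Theorem \ref{thm:frames} also implies the
following.

\begin{cor}\label{cor:classes}
If a class of graphs is closed under subdivision and contains infinitely many
non-isomorphic $3$-connected nonplanar graphs, then every bipartite graph is a
bipartite minor of a bipartite member of the class.
\end{cor}

For example, let $\Theta_{r,k}$ be the union of a path $px_1\cdots x_kq$ and $r$
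paths $py_jq$ ($1\leq j\leq r$). Let $N_k$ be obtained from $\Theta_{2,k}$ by
adding a vertex adjacent to $x_1,\ldots,x_k,y_1,y_2$, so that $N_1=K_{3,3}$. The
graphs $N_k$ are $3$-connected and nonplanar. They have tree-width three and
crossing number one, and they become planar when one vertex is deleted. Thus
Corollary \ref{cor:classes} applies to linklessly embeddable graphs, to the
graphs embeddable in any closed surface other than the sphere, and to graphs of
tree-width at most three.

We have not tried to optimize $m$, and our proof gives only a very large value.

\begin{prob}
Can $m$ in Theorem \ref{thm:main} be bounded by a polynomial in $|V(H)|$?
\end{prob}

\section{Sliding edges}
A \emph{$k$-wheel} in a graph consists of a cycle and a connected subgraph $R$
disjoint from it, such that $k$ vertices of the cycle have neighbors in $R$. A
\emph{$k$-theta} consists of three internally disjoint paths with common ends
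and a connected subgraph $R$ disjoint from them, such that each path has an
inner vertex with a neighbor in $R$, and one path has $k$ such inner vertices.
In $W_k$ and $N_k$ all vertices but one have degree three. Consequently, a graph
contains a $k$-wheel (respectively, a $k$-theta) if and only if it has $W_k$
(respectively, $N_k$) as an ordinary minor. In this section we prove the
following.

\begin{prop}\label{prop:build}
For every bipartite graph $H$ there is an integer $n$ such that $H<_bG$ for
every bipartite graph $G$ containing an $n$-theta. If $H$ is planar, the same
statement holds for $n$-wheels.
\end{prop}

The first lemma is an observation from \cite{CKNNS}.

\begin{lemma}\label{lem:shorten}
Let $S$ be a bipartite subdivision of a connected graph $F$, and let $e$ be an
edge on a peripheral cycle of $F$. If the branch replacing $e$ has length at
least three, then shortening it by two gives a bipartite minor of $S$.
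\end{lemma}
\begin{proof}
Contract the first vertex of the branch with the third, which is admissible by
(F3), and delete the second.
\end{proof}

\begin{lemma}\label{lem:finish}
Let $H$ be a bipartite subgraph of a $3$-connected graph $F$. If $S$ is a
bipartite subdivision of $F$ whose branches all have length at least four, then
$H<_bS$.
\end{lemma}
\begin{proof}
Fix proper $2$-colorings of $H$ and $S$. Suppose that a vertex $w$ of $H$ has
different colors in the two, and let $b$ be a neighbor of $w$ in $S$. As long as
$w$ has degree at least three, take a peripheral cycle through $wb$, let $wy$ be
its other edge at $w$, and contract $y$ with $b$. This moves the end of one
branch from $w$ to $b$ and shortens that branch by one. The required cycle
exists by (F1)--(F3), because the current graph is a subdivision either of $F$
or of a graph obtained from $F$ by splitting $w$ into $w$ and $b$. When $w$ has
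degree two, we again have a subdivision of $F$, with $b$ in the role of $w$.
Each branch at $w$ has changed in length by one.

Do this for every vertex of the wrong color. The branches keep length at least
two throughout, and at the end those replacing the edges of $H$ have odd length.
Shorten them to single edges by Lemma \ref{lem:shorten}, and delete everything
outside $H$.
\end{proof}

It is convenient to work with a graph $F$ rather than with its subdivisions. A
\emph{marked graph} is a connected graph, not necessarily bipartite, in which
some edges are declared \emph{long}. An \emph{$L$-subdivision} of it is a
bipartite subdivision in which each long edge is replaced by a path of length at
least $L$. For marked graphs $F$ and $F'$, write $F\red F'$ if for every $L$
there is an $L'$ such that every $L'$-subdivision of $F$ has an $L$-subdivision
of $F'$ as a bipartite minor.

This relation is transitive. It clearly holds if $F'$ is a connected subgraph of
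$F$, or arises from $F$ by subdividing a long edge into two long edges. It also
holds if $F'$ arises by \emph{suppressing} a vertex of degree two with
nonadjacent neighbors, the new edge being long if one of the old edges was. The
next lemma gives the only other operation that we need. (An admissible
contraction is a fold in the sense of Stallings \cite{St}, and the lemma uses a
sequence of folds to slide an edge.)

\begin{lemma}\label{lem:slide}
Let $ta$ be a long edge on a peripheral cycle $C$ of a marked graph $F$, where
$a$ has degree at least three. Let $b\neq t$ be a vertex of $C$ not adjacent to
$t$, and let $F'$ be obtained by replacing $ta$ with a long edge $tb$. Then
$F\red F'$.
\end{lemma}
\begin{proof}
Let $L\geq2$ and $L'=|C|(L+1)+L$. In an $L'$-subdivision of $F$, consider the
path from $a$ to $b$ along the subdivision of $C$ that avoids $t$. By Lemma
\ref{lem:shorten}, we may shorten each branch on this path that is longer than
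$L+1$ to length $L$ or $L+1$. Call the resulting graph $S$, its subdivided cycle
$\widetilde C$, and the shortened path $p_0p_1\cdots p_d$, where $p_0=a$ and
$p_d=b$. The branch replacing $ta$ has length $\lambda\geq d+L$.

Let $S_i$ be obtained from $S$ by replacing this branch with a path of length
$\lambda-i$ from $t$ to $p_i$. Let $C_i$ be the cycle formed by the new path and
the part of $\widetilde C$ from $p_i$ through $b$ to $t$. Then $C_i$ is induced.
Moreover, $S_i-V(C_i)$ consists of the connected graph $S-V(\widetilde C)$
together with the path $p_0\cdots p_{i-1}$, and $p_0$ has a neighbor outside
$\widetilde C$. So $C_i$ is peripheral in $S_i$. For $i<d$, contracting the two
neighbors of $p_i$ on $C_i$ turns $S_i$ into $S_{i+1}$. Finally, $S_d$ is an
$L$-subdivision of $F'$.
\end{proof}

We call this operation \emph{sliding $ta$ to $tb$}, with witness cycle $C$.

\begin{lemma}\label{lem:planar}
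Let $F$ and $F'$ be $3$-connected plane graphs with the same number of faces and
with all edges long. Then $F\red F'$.
\end{lemma}
\begin{proof}
All witness cycles in this proof bound faces, and are peripheral by (F1) and
(F3). Let $w$ have degree at least four in $F$, and let $wt,ws$ be consecutive
edges at $w$. Subdivide $ws$ by $z$ and slide $tw$ to $tz$. The result $F^*$ is
a plane graph with the same number of faces, and is $3$-connected by (F2).
Sliding $tz$ back to $tw$ and suppressing $z$ shows that $F^*\red F$ as well as
$F\red F^*$. Repeating this in $F$ and in $F'$, we may assume that both graphs
are cubic.

Their duals are then simple triangulations of the sphere with the same number of
vertices. By another theorem of Wagner \cite{W36}, any two such triangulations
are connected, up to isomorphism, by a sequence of diagonal flips through simple
triangulations. Consider the flip of the edge dual to $ab$, and let $t,a,b,c$ be
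consecutive on a face. Here $t\neq c$, since otherwise the flip would create
parallel edges. Subdivide $bc$ by $z$, slide $ta$ to $tz$, and suppress $a$. The
result is the dual of the flipped triangulation.
\end{proof}

A \emph{theta pattern of type $(r,k)$}, where $r\geq2$ and $k\geq1$, is the
union of $\Theta_{r,k}$ and a tree $R$ with the following properties: $R$ has no
vertex of degree two, its leaves are $x_1,\ldots,x_k,y_1,\ldots,y_r$, and it is
otherwise disjoint from $\Theta_{r,k}$. The edges of $R$ at $x_1,\ldots,x_k$ are
the \emph{spokes}. We require the spokes and all edges at $y_3,\ldots,y_r$ to be
long. A \emph{wheel pattern of size $k$} is defined in the same way, with a
cycle $x_1\cdots x_k$ in place of $\Theta_{r,k}$; here the spokes and the edges
of the cycle are long. A \emph{rough} pattern is defined like a theta pattern of
type $(2,k)$ or a wheel pattern of size $k$, except that its long edges are just
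those of the path $px_1\cdots x_kq$ or of the cycle $x_1\cdots x_k$.

\begin{lemma}\label{lem:sequences}
Let $F$ be a marked graph.
\begin{enumerate}
\item[(a)] If $F$ is a rough pattern, then $F\red F'$ for a pattern $F'$ of the
same type or size.
\item[(b)] If $F$ is a wheel pattern of size $k$, then $F\red W_k$, with all
edges of $W_k$ long.
\item[(c)] If $F$ is a theta pattern of type $(r,k)$ with $k\geq4$, then
$F\red F'$ for a theta pattern $F'$ of type $(r+1,k-2)$.
\item[(d)] If $F$ is a theta pattern of type $(s^2+2,k)$ with $s\geq3$, then
$F\red K_{s,s}$, with all edges of $K_{s,s}$ long.
\end{enumerate}
\end{lemma}

Each part is proved by an explicit sequence of slides, given in the Appendix.

\begin{proof}[Proof of Proposition \ref{prop:build}]
Choose $s\geq3$ with $H\subseteq K_{s,s}$, and put $k=2s^2+2$. By parts (a), (c),
and (d) of Lemma \ref{lem:sequences}, every rough theta pattern $F$ of type
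$(2,k)$ satisfies $F\red K_{s,s}$. There are finitely many such patterns. So by
Lemma \ref{lem:finish} there is an $L$ such that every $L$-subdivision of any of
them has $H$ as a bipartite minor.

Now consider an $n$-theta with $n$ large. On its distinguished path choose $k$
vertices with neighbors in $R$, at distance at least $L$ along the path from
each other and from the ends. On each of the other two paths choose one inner
vertex with a neighbor in $R$. There is a tree whose leaves are these $k+2$
vertices and whose other vertices lie in $R$. Together with the three paths it
forms an $L$-subdivision of a rough pattern, as required.

If $H$ is planar, it is a subgraph of a $3$-connected plane graph $F'$, say with
$k+1$ faces. By parts (a) and (b) of Lemma \ref{lem:sequences} and by Lemma
\ref{lem:planar}, every rough wheel pattern $F$ of size $k$ satisfies
$F\red F'$, with all edges of $F'$ long. We finish in the same way.
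\end{proof}

\section{Wheels and thetas}
We next find a large wheel or theta, possibly after some admissible
contractions, in every frame of large complexity. Our starting point is a result
of Ding, Dziobiak, and Wu \cite{DDW} (see also \cite[Lemma 3.3]{DM}), which
complements the theorem of Oporowski, Oxley, and Thomas \cite{OOT} on large
$3$-connected graphs.

\begin{theo}[\cite{DDW}]\label{thm:DDW}
For every $k\geq3$ there is an $\ell$ such that every $3$-connected graph with a
path of length $\ell$ has $W_k$ as a minor.
\end{theo}

We need a version that retains nonplanarity. Results of a similar kind, in which
a prescribed edge is retained, appear in \cite{COW}.

\begin{prop}\label{prop:theta}
For every $k$ there is an $\ell$ such that every $3$-connected nonplanar graph
with a path of length $\ell$ contains a $k$-theta.
\end{prop}

Let $S\subseteq G$ be a subdivision of a $3$-connected graph. A \emph{bridge} of
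$S$ is either an edge of $G$ not in $S$ with both ends in $S$, or a component of
$G-V(S)$ (the \emph{interior} of the bridge) together with the edges joining it
to $S$. The vertices of the bridge that lie in $S$ are its \emph{attachments}. A
bridge is \emph{stable} if no branch of $S$ contains all of its attachments.
Note that two distinct vertices of $S$ lie on at most one common branch. The
next lemma goes back to Tutte; we include its proof for completeness.

\begin{lemma}\label{lem:stable}
If a $3$-connected graph $G$ contains a subdivision of a $3$-connected graph
$F$, then it contains one all of whose bridges are stable.
\end{lemma}
\begin{proof}
Choose the subdivision so that as many edges as possible lie in stable bridges.
Suppose that some bridge has all its attachments on a branch $P$. The
\emph{span} of such a bridge is the open interval of $P$ between its first and
last attachments. It contains a vertex, since $G$ is simple and $3$-connected.
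Consider a component of the union of all spans on $P$. Its two ends do not
separate $G$, so it contains an attachment $z$ of a stable bridge. Let $z$ lie
in the span of the bridge $B$, with ends $s$ and $t$, and replace $P[s,t]$ by an
$s$--$t$ path through $B$. The stable bridges with an attachment in that span
merge with $P[s,t]$ into a bridge that attaches at $s$, at $t$, and at a vertex
off $P$. This bridge is stable, and the other stable bridges are unaffected.
This contradicts our choice.
\end{proof}

\begin{lemma}\label{lem:menger}
Let $S$ be a subdivision of a $3$-connected graph, let $Z$ be a set of at least
three branch vertices, and let $M$ be a set of at least three vertices of $S$
not all on one branch. Then $S$ has three disjoint $M$--$Z$ paths.
\end{lemma}
\begin{proof}
Otherwise, by Menger's theorem, a set $Y$ of at most two vertices meets all
$M$--$Z$ paths. The branch vertices outside $Y$ lie in one component of $S-Y$,
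and this component meets $Z$. So every vertex of the nonempty set $M\setminus Y$
lies on a branch between two vertices of $Y$. There is only one such branch, and
it contains all of $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:theta}]
Let $G$ be $3$-connected and nonplanar, with a sufficiently long path. A
$3$-connected nonplanar graph other than $K_5$ contains a subdivision of
$K_{3,3}$ \cite{Hall}. By Lemma \ref{lem:stable}, $G$ contains such a
subdivision $K$ whose bridges are stable. Let its branch vertices be
$a_1,a_2,a_3$ on one side and $b_1,b_2,b_3$ on the other. We proceed in five
steps.

\step{1} {\em We may assume that $|V(K)|\leq36k$.}

Otherwise some branch $P$, say from $a_1$ to $b_1$, has at least $4k$ inner
vertices. Each of them is an attachment of a bridge. Contract the interior of
every bridge, if it has one, into an attachment off $P$. Then contract the inner
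vertices of every branch other than $P$ into an end of that branch not on $P$.
Now every inner vertex of $P$ is adjacent to one of $a_2,a_3,b_2,b_3$. By
symmetry, we may assume that $k$ of them are adjacent to $a_2$. The three paths
from $a_1$ to $a_3$ through $b_1,b_2,b_3$, together with $R=\{a_2\}$, form a
$k$-theta. So $G$ has $N_k$ as a minor, and we are done.

\smallskip
Put $n=(36k+1)(3k+2)+2$. Consider the two graphs that consist of a cycle
$c_1\cdots c_n$ and spokes $c_id_i$, where either all the $d_i$ are equal, or
$d_1=d_2$, $d_{n-1}=d_n$, and $d_2\cdots d_{n-1}$ is a path. The first is $W_n$,
and the second is $3$-connected by (F2).

\step{2} {\em $G$ contains a subdivision $S$ of one of these two graphs whose
bridges are stable.}

We argue as in \cite[Lemma 3.5]{DM}. By Theorem \ref{thm:DDW}, $G$ contains a
cycle $C$ and a tree with arbitrarily many leaves that meets $C$ exactly in its
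leaves. This tree has a vertex of degree at least $n$, or a path with $n^2$
vertices of degree at least three. In the first case we obtain $W_n$. In the
second there are $n^2$ disjoint paths from that path to $C$, and by the
Erd\H{o}s--Szekeres theorem $n$ of them reach $C$ in order. Now apply Lemma
\ref{lem:stable}.

\step{3} {\em There is a family of at least three disjoint $V(K)$--$V(S)$ paths
whose set $M$ of ends in $S$ contains $V(K)\cap V(S)$ and does not lie on one
branch of $S$.}

Take three disjoint $V(K)$--$V(S)$ paths, and add all one-vertex paths in
$V(K)\cap V(S)$ that are not already present. Suppose that $M$ lies on a branch
$P$ of $S$. The bridges of $S$ are stable, so $P$ is an induced path, and hence
$K$ has a vertex $x$ off $P$. This vertex is not in $S$, so it lies in the
interior of a bridge of $S$, which has an attachment $y$ off $P$. Follow a path
from $y$ towards $x$ through this interior until it first meets $K$ or a path of
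the family. If it meets a path of the family, reroute that path to end at $y$.
Otherwise add the new path to the family. Now $M$ contains $y$ and at least two
vertices of $P$, as required.

\smallskip
A \emph{$j$-fan} consists of a path $Q$ with ends $z_1,z_2$ and a connected
subgraph $R$ disjoint from $Q$ and containing a vertex $z_3$, such that
$Q\cup R$ meets $K$ exactly in $z_1,z_2,z_3$, and $j$ inner vertices of $Q$ have
neighbors in $R$.

\step{4} {\em There is a $3k$-fan.}

For $2\leq i<j\leq n-1$, let $L_{ij}$ be the subgraph of $S$ formed by the
subdivided spokes with indices $i,\ldots,j$ and the two \emph{rails}, namely the
subdivided paths $c_i\cdots c_j$ and $d_i\cdots d_j$. (In the case of $W_n$ the
second rail is the hub.) Since $|M|\leq36k$, we can choose $i$ and $j=i+3k+1$ so
that $L_{ij}$ contains no vertex of $M$, except possibly the hub of $W_n$. Let
$Z=\{c_i,c_j,d_i,d_j\}$. By Lemma \ref{lem:menger}, $S$ has three disjoint
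$M$--$Z$ paths. They avoid $L_{ij}-Z$, which can be entered only through $Z$.
Extend them to $K$ by the paths of (3*). Two of them end at the two ends of one
rail; let $Q$ be their union with this rail. Let $R$ consist of the third path,
the other rail, and the inner vertices of the subdivided spokes of $L_{ij}$.
Then $(Q,R)$ is a $3k$-fan.

\step{5} {\em There is a $k$-fan for which $z_1,z_2,z_3$ do not lie on one
branch of $K$.}

Take a $3k$-fan $(Q,R)$, and suppose that $z_1,z_2,z_3$ lie on a branch $P$. We
may assume that every component of $R-z_3$ has a neighbor among the inner
vertices of $Q$. Then $(Q\cup R)-V(K)$ lies in the interior of a single bridge
of $K$. Let $y$ be an attachment of this bridge off $P$, and let $Y$ be a path
through its interior from $y$ to $(Q\cup R)-V(K)$, stopped at the first
opportunity.

Suppose first that $Y$ ends in a component $D$ of $R-z_3$. If $k$ inner vertices
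of $Q$ have neighbors in $D$, then $(Q,D\cup Y)$ is the required fan. If not,
extend $Y$ through $D$ to an inner vertex of $Q$, and replace $R$ by $R-V(D)$.
So we may assume that $Y$ ends at an inner vertex $z$ of $Q$, and that at least
$2k+1$ inner vertices of $Q$ have neighbors in $R$. One of $Q[z_1,z]$ and
$Q[z_2,z]$ has $k$ of these as inner vertices. Its union with $Y$, together with
$R$, is the required fan.

\smallskip
Take the fan from (5*). By Lemma \ref{lem:menger}, $K$ has three disjoint paths
from $\{z_1,z_2,z_3\}$ to its set of branch vertices. After contracting these
paths, we may assume that $z_1,z_2,z_3$ are branch vertices. Up to symmetry
there are two cases.

If $(z_1,z_2,z_3)=(a_1,b_1,a_2)$, take the three paths of $K$ from $a_1$ to
$a_3$ through $b_1,b_2,b_3$, with the branch $a_1b_1$ replaced by $Q$. Add to
$R$ the inner vertices of the branches $a_2b_2$ and $a_2b_3$.

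If $(z_1,z_2)=(a_1,a_2)$ and $z_3\in\{a_3,b_1\}$, take $Q$ and the two paths of
$K$ from $a_1$ to $a_2$ through $b_2$ and $b_3$. Add to $R$ the branch $a_3b_1$
and the inner vertices of the branches $a_3b_2$ and $a_3b_3$.

In both cases we obtain a $k$-theta, so $G$ has $N_k$ as a minor.
\end{proof}

When there is no long path, admissible contractions create one.

\begin{prop}\label{prop:short}
For all $k$ and $\ell$ there is an $m$ with the following property. Let $S$ be a
frame of complexity at least $m$, subdividing a $3$-connected graph $F$ with no
path of length $\ell$. Then some bipartite minor of $S$ contains a $k$-theta.
\end{prop}
\begin{proof}
Take a depth-first search tree of $F$. Its height is less than $\ell$, and every
edge of $F$ joins a vertex to one of its ancestors. Call a vertex \emph{active}
if it has a child or is incident with a subdivided edge. The active vertices
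cover all edges of $F$ and include both ends of every subdivided edge. So if $m$
is large there are many of them, and some vertex $x$ has at least
$(2k+1)\ell^3$ active children. Let $X$ consist of $x$ and its ancestors; then
$3\leq|X|\leq\ell$. The active children $v$ of $x$ lie in distinct components
$D_v$ of $S-X$, each with at least two vertices.

Since $F$ is $3$-connected, $S$ has three $\{v\}$--$X$ paths that share only
$v$. We call them the \emph{legs} of a \emph{tripod} with center $v$. We may
assume that some leg has length at least two. Indeed, suppose that all three are
edges. Let $v'$ be a neighbor of $v$ in $D_v$, and take a $\{v'\}$--$X$ path in
$S-v$. Together with $vv'$ it can replace one of the legs.

By the pigeonhole principle, there are $a,b,c\in X$ and $2k+1$ tripods whose
legs end at $a,b,c$, where every leg to $c$ has length at least two. Delete
everything else. In the $i$th tripod, let $t_i$ be the center, let $a_i$ and
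$c_i$ be the neighbors of $a$ and $c$, and let $Q_i$ be the path from $a_i$ to
$c_i$. Note that $t_i\in V(Q_i)$ and $t_i\neq c_i$.

Contract $c_i$ with $c_{i+1}$ for $i=1,3,\ldots,2k-3$. Then contract $a_i$ with
$a_{i+1}$ for $i=2,4,\ldots,2k-2$. Each time, the witness cycle is formed by
$a$, $Q_i$, $c$, and $Q_{i+1}$. Any other $Q_j$ meets this cycle at most in
$c_j$. Hence the cycle is induced, and every vertex off it is joined to $b$ by a
path avoiding it.

Now $Q_1\cup\cdots\cup Q_{2k-1}$ is a path from $a_1$ to $c_{2k-1}$ containing
the distinct vertices $t_1,t_3,\ldots,t_{2k-1}$. This path, $Q_{2k}$, and
$Q_{2k+1}$ extend to three paths from $a$ to $c$. They form a $k$-theta, with
$R$ consisting of $b$ and the inner vertices of the legs to $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frames}]
Let $k\geq3$ be at least as large as the numbers that Proposition
\ref{prop:build} gives for $H$. Choose $\ell$ as in Theorem \ref{thm:DDW} and
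Proposition \ref{prop:theta}, and then $m$ as in Proposition \ref{prop:short}.
Let $S$ be a frame of complexity at least $m$, subdividing $F$. If $F$ has a
path of length $\ell$, then $S$ contains a $k$-wheel, and also a $k$-theta if it
is nonplanar. Otherwise a bipartite minor of $S$ contains a $k$-theta. In either
case Proposition \ref{prop:build} applies.
\end{proof}

\section{Graphs whose frames have bounded complexity}
To prove Theorem \ref{thm:converse} we use a parameter that cannot increase
under contractions. Let $J$ be a graph and $X\subseteq V(J)$. In $J-X$, identify
all vertices that have a neighbor in $X$ to a single vertex $*$, keeping loops
and parallel edges. (If there are none, add $*$ as an isolated vertex.) Call
this multigraph the \emph{quotient}, and let $\beta(J,X)$ be its cycle rank,
that is, its number of edges minus its number of vertices plus its number of
components.

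\begin{lemma}\label{lem:beta}
The number $\beta(J,X)$ does not increase if we delete a vertex or an edge,
subdivide an edge disjoint from $X$, or identify two vertices at distance at
most two. Here $X$ is replaced by its image in the new graph.
\end{lemma}
\begin{proof}
A deletion can only remove edges from the quotient and detach vertices from $*$,
and neither raises the cycle rank. A subdivision does not change it. Now let $u$
and $v$ be identified. If $u,v\in X$, the quotient is unchanged. If $u\in X$ and
$v\notin X$, then in the quotient $v$ is equal or adjacent to $*$, and the new
quotient is obtained by contracting all edges of $J-X$ at $v$.

Finally, let $u,v\notin X$. If they are adjacent, an edge of the quotient is
contracted. If they have a common neighbor in $X$, they are already identified.
If they have a common neighbor $w\notin X$, then identifying them raises the
cycle rank by at most one, and deleting one of the two edges $uw,vw$ then lowers
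it by one. Deleting any further parallel edges does no harm.
\end{proof}

A \emph{decomposition} of $G$ is a tree $T$ with a subgraph $G_x\subseteq G$ for
each node $x$, subject to three conditions. Every edge of $G$ lies in exactly
one $G_x$; the nodes whose subgraphs contain a given vertex form a nonempty
subtree; and $G_x$ and $G_y$ share at most two vertices whenever $xy\in E(T)$.
The \emph{side of $y$} at the edge $xy$ is the union of the $G_z$ over the
component of $T-xy$ containing $y$. The \emph{torso} $J_x$ is obtained from
$G_x$ as follows. For each neighbor $y$ of $x$ such that $G_x$ and $G_y$ share
two vertices that are joined by a path in the side of $y$, add a new path of
length three between these vertices. We call it a \emph{virtual path}.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
If $H$ is nonplanar, let $\PP$ be the class of planar graphs. Otherwise let
$\PP$ be the class of graphs with no $K_4$ minor. In both cases $\PP$ is closed
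under minors and subdivisions, and $H\notin\PP$. Let $m$ be the largest
complexity of a frame in $G$ that does not belong to $\PP$, with $m=0$ if there
is none. We must show that $|V(H)|\leq14m$.

Call a decomposition \emph{good} if, for each node $x$, either $J_x\in\PP$ or
there is a set $X\subseteq V(G_x)$ with $|X|\leq2m$ and $\beta(J_x,X)\leq m$. By
Lemma \ref{lem:beta}, a good decomposition restricts to a good decomposition of
every subgraph.

\step{1} {\em $G$ has a good decomposition.}

Split $G$ into blocks, and take the Tutte decomposition \cite{T66,CE} of each
$2$-connected block. Its pieces are cycles, bonds (two vertices joined by
parallel edges), and simple $3$-connected graphs. They are glued in a tree along
virtual edges, each of which represents a part of the block that contains a path
of length at least two between the ends of the edge. This gives a decomposition
of $G$ whose torsos, apart from those with at most two vertices, are the pieces
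with their virtual edges replaced by paths of length three.

A torso not in $\PP$ comes from a $3$-connected piece $F\notin\PP$. Then $G$
contains a frame that subdivides exactly the virtual edges of $F$, and this
frame has complexity at most $m$. Let $X$ consist of the ends of the virtual
edges and of the edges of a maximum matching of $F$. Then $|X|\leq2m$. The only
edges of the torso disjoint from $X$ are the middle edges of the at most $m$
virtual paths, so $\beta\leq m$.

\step{2} {\em In a good decomposition with the fewest nodes, no side is a path
between two shared vertices, and no side consists only of shared vertices.}

Otherwise, let this be the side of $y$ at $xy$. Add it to $G_x$ and discard its
nodes. The only possible change to a remaining torso is that a virtual path of
$J_x$ is replaced by another path with the same ends. This is achieved by
subdividing its middle edge or contracting some of its edges, so the
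decomposition stays good by Lemma \ref{lem:beta}.

\step{3} {\em If a connected bipartite graph $G'$ has a good decomposition, then
so does every graph obtained from it by an admissible contraction.}

Let $u$ be contracted with $v$, and let $C$ be a witness cycle containing the
path $(u,w,v)$. Take a good decomposition $(G_x)$ of $G'$ with the fewest nodes.
Suppose that $C$ has edges in both sides at some edge of $T$. Then there are two
shared vertices, and both lie on $C$. Since $G'-V(C)$ is connected or empty, it
lies in one of the sides. As $C$ is induced, the other side is a subpath of $C$
between the shared vertices, contrary to (2*). Hence $C\subseteq G_x$ for some
node $x$.

The cycle $C$ is induced in $J_x$, and we claim that $J_x-V(C)$ is connected or
empty. Suppose first that some virtual path has both ends on $C$. The side that
it represents contains a path between these ends. That path is not an edge,
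since $C$ is induced and lies in $G_x$. So $G'-V(C)$ lies in this side, and
$J_x-V(C)$ is just the middle edge of the virtual path. Suppose next that every
virtual path has an end off $C$. Any two vertices of $G_x-V(C)$ are joined by a
path in $G'-V(C)$, whose excursions from $G_x$ can be replaced by virtual paths.
The claim follows.

If $J_x\in\PP$, then identifying $u$ with $v$ in $J_x$ gives a graph in $\PP$.
For planar graphs this is (F4). If $J_x$ has no $K_4$ minor, then $J_x-V(C)$ has
at most two neighbors on $C$. So $J_x=B\cup C$, where $B$ meets $C$ only in two
vertices $s,t$, and $B+st$ is a minor of $J_x$. The identification turns $C$
into a graph of cycle rank at most one, which has no $K_4$ minor even after an
edge is added. The new graph is thus a subgraph of a clique-sum of two graphs
with no $K_4$ minor, and so has none itself. If instead $J_x\notin\PP$, then the
bounds on $|X|$ and $\beta$ survive the identification by Lemma \ref{lem:beta}.

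Now identify $u$ with $v$ in all the $G_y$, keeping one copy of each duplicated
edge. The subtrees of $u$ and $v$ both contain $x$, so this is a decomposition
of the contracted graph. The new torso at $x$ is a subgraph of the graph just
considered. Let $y\neq x$. If $G_y$ contains at most one of $u,v$, then the new
torso at $y$ is isomorphic to a subgraph of $J_y$. If it contains both, then
they are the vertices that it shares with the next node towards $x$. The path
$(u,w,v)$ shows that they are joined by a virtual path of $J_y$, and the new
torso is obtained by contracting this path and making deletions. By Lemma
\ref{lem:beta}, the new decomposition is good.

\step{4} {\em $|V(H)|\leq14m$.}

Since $H$ is connected, in obtaining it from $G$ we may discard all but one
component before each contraction; this does not affect admissibility. So by
(1*) and (3*), $H$ has a good decomposition. Take one with the fewest nodes. As
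$H$ is $3$-connected, at each edge of the tree one side consists only of shared
vertices. By (2*) there is therefore just one node, whose torso is $H\notin\PP$.
Hence there is a set $X$ with $|X|\leq2m$ and $\beta(H,X)\leq m$. The quotient
has at least $\frac32|V(H)|-6m$ edges and at most $|V(H)|+1$ vertices. Thus
$\frac12|V(H)|-6m\leq m$, as required.
\end{proof}

\section{Appendix}
We give the slides that prove Lemma \ref{lem:sequences}, each with its witness
cycle. The listed cycles are induced, and we indicate why they do not separate.
Write $R[u,v]$ for the path from $u$ to $v$ in the current tree $R$. If $u$ and
$v$ are leaves, then every component of $R-V(R[u,v])$ contains another leaf of
$R$. Whenever the removal of a spoke leaves a vertex of degree two in $R$, we
suppress that vertex.

\smallskip\noindent\textbf{Part (a): making the spokes long.}
For a theta pattern put $x_0=p$ and $x_{k+1}=q$; for a wheel pattern read the
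indices modulo $k$. For $i=1,\ldots,k$ do the following.
\begin{enumerate}
\item Subdivide $x_ix_{i+1}$ by $z$.
\item Slide $x_{i-1}x_i$ to $x_{i-1}z$. Witness cycle: the cycle through all the
$x_j$ and $z$, closed up by $qy_1p$ in the theta case. What remains consists of
the inner vertices of $R$, together with $y_2$ in the theta case.
\item Suppress $x_i$, and rename $z$ as $x_i$.
\end{enumerate}
The new spoke at $x_i$ is long, and the edges $x_{i-1}x_i$ and $x_ix_{i+1}$ are
still long.

\smallskip\noindent\textbf{Part (b): obtaining $W_k$.}
Subdivide the spoke at $x_1$ by $h$, and regard $h$ as a leaf of $R$ in place of
$x_1$. For $i=2,\ldots,k-1$, slide the spoke at $x_i$ to $x_ih$, and remove
$x_i$ from $R$. Witness cycle: $R[x_i,h]$ together with the path $hx_{i-1}x_i$.
The rest of the cycle $x_1\cdots x_k$ is a path that contains all other leaves
of $R$. At the end $R$ is the single long edge $hx_k$, and the graph is $W_k$.

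\smallskip\noindent\textbf{Part (c): adding a path from $p$ to $q$.}
\begin{enumerate}
\item Subdivide the spoke at $x_2$ by $t$, and slide the spoke at $x_1$ to
$x_1t$. Witness cycle: $R[x_1,x_2]$ together with the edge $x_1x_2$. The graph
$\Theta_{r,k}-\{x_1,x_2\}$ is connected and contains all other leaves of $R$.
From now on, $t$ is a leaf of $R$ in place of $x_1$ and $x_2$.
\item Slide $tx_1$ to $ty_1$. Witness cycle: the path $tx_1py_1$ together with
$R[y_1,t]$. The vertices $x_2,\ldots,x_k,q,y_2,\ldots,y_r$ induce a connected
graph containing all other leaves of $R$. Suppress $x_1$.
\item Slide $ty_1$ to $tq$. Witness cycle: $(t,y_1,q,x_k,\ldots,x_2)$. What
remains consists of $p,y_2,\ldots,y_r$ and the inner vertices of $R$, and is
connected.
\item Slide $tx_2$ to $tp$. Witness cycle: the path $tx_2py_1$ together with
$R[y_1,t]$. The vertices $x_3,\ldots,x_k,q,y_2,\ldots,y_r$ induce a connected
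graph containing all other leaves of $R$. Suppress $x_2$.
\end{enumerate}
Now $t$ is joined by long edges to $p$, to $q$, and to an inner vertex of $R$.
With $y_{r+1}=t$, we have a theta pattern of type $(r+1,k-2)$.

\smallskip\noindent\textbf{Part (d): obtaining $K_{s,s}$.}
Delete $x_1,\ldots,x_k,y_1,y_2$, and rename the other vertices $y_j$ as $t_{ij}$,
where $1\leq i,j\leq s$. Let $R^\circ$ be the tree formed by the inner vertices
of $R$.
\begin{enumerate}
\item For each $i$, subdivide $pt_{i1}$ by $u_i$, and for $j=2,\ldots,s$ slide
$t_{ij}p$ to $t_{ij}u_i$. Witness cycle: $(t_{ij},p,u_i,t_{i1},q)$.
\item For each $j$, subdivide $qt_{1j}$ by $v_j$, and for $i=2,\ldots,s$ slide
$t_{ij}q$ to $t_{ij}v_j$. Witness cycle: $(t_{ij},q,v_j,t_{1j},u_1,p,u_i)$.
\end{enumerate}
Each witness cycle avoids $R^\circ$, and every $t_{ij}$ has a neighbor in
$R^\circ$. A vertex $u_l$ or $v_l$ off the cycle is adjacent to $t_{l1}$ or
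$t_{1l}$, respectively, which is also off the cycle. So these cycles do not
separate. Finally, delete $p$, $q$, and $R^\circ$, and suppress all the
$t_{ij}$. What remains is $K_{s,s}$, with sides $\{u_1,\ldots,u_s\}$ and
$\{v_1,\ldots,v_s\}$ and with all edges long. This proves Lemma
\ref{lem:sequences}. $\square$

\end{document}
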